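\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}_+}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dpi}{\,\mathrm{d}\pi}

\begin{document}

\begin{center}
{\LARGE Unconditional convergence of the normalized gradient flow and the inverse iteration for the Gross--Pitaevskii eigenvector problem}\\[1.5em]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The semi-implicit gradient flow with discrete normalization (GFDN) of [{\it W.~Bao, Q.~Du, SIAM J. Sci. Comput., 25 (2004)}] is the standard method for computing ground states of the Gross--Pitaevskii equation. We prove that it converges to the ground state for every time step size, every repulsive interaction strength and every nonnegative starting value. The scheme is not modified in any way. The result includes the infinite time step, that is, the basic inverse iteration, whose local convergence was shown in [{\it P.~Henning, Math. Models Methods Appl. Sci., 33 (2023)}]. Earlier global results use energy dissipation and need small steps. In our setting, a single step can increase both the energy and the error by an arbitrarily large factor. We replace the energy by a family of invariant convex cones, built from the ground states of smaller mass. The same cones give global convergence for all damping parameters in $(0,1]$, for all spectral shifts up to the minimum of the potential, and for finite difference and monotone finite element discretizations.
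\end{abstract}

\section{Introduction}

At very low temperatures, the atoms of a dilute Bose gas occupy a common quantum state and form a Bose--Einstein condensate. In the mean field description, the ground state of the condensate is the positive, $L^2$-normalized solution $u$ of the Gross--Pitaevskii eigenvector problem (GPE)
\begin{align}\label{GPE}
-\tfrac12\Delta u+Vu+\beta|u|^2u=\lambda u
\end{align}
on a domain $\Omega\subset\R^d$. Here $V\ge0$ is the trapping potential, $\beta>0$ measures the repulsion between the atoms and $\lambda$ is the chemical potential. The model and its numerical treatment are reviewed in \cite{BaC13,HeJ25}.

The most widely used solver for \eqref{GPE} is the gradient flow with discrete normalization (GFDN) in the semi-implicit form of Bao and Du \cite{BaD04}. For a time step size $\tau>0$ it reads
\begin{align}\label{intro-GFDN}
\frac{\tilde u^{n+1}-u^n}{\tau}=\tfrac12\Delta\tilde u^{n+1}-V\tilde u^{n+1}-\beta|u^n|^2\tilde u^{n+1},
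\qquad u^{n+1}=\frac{\tilde u^{n+1}}{\|\tilde u^{n+1}\|_{L^2(\Omega)}}.
\end{align}
Each step costs one linear solve. For $\tau\to\infty$ one obtains the basic inverse iteration. Its damped version is the energy-adaptive Sobolev gradient method of Henning and Peterseim \cite{HeP20}.

The convergence theory for these schemes has a local part and a global part. The local part does not restrict the step size. Henning \cite{Hen23} proved that the basic inverse iteration converges near $u$ with the rate $\lambda_1/\lambda_2$, where $\lambda_1<\lambda_2$ are the two lowest eigenvalues of $-\frac12\Delta+V+\beta u^2$. For the GFDN he obtained the rate $(1+\tau\lambda_1)/(1+\tau\lambda_2)$, which favours large steps. Further local results can be found in \cite{FaJ18,Zha22,ZhZ26}.

The global part requires small steps. Convergence to the ground state from all nonnegative starting values was proved in \cite{HeP20} for the inverse iteration with sufficiently small damping parameters, and in \cite{HLP24} for its mass-lumped finite element discretization. Feng, Tang and Wang \cite{FTW25} proved energy dissipation and global convergence of the GFDN for time steps below a data-dependent threshold; see \cite{FLT25} for two components and \cite{CDWZ26} for the time-continuous flow. The global results for other methods \cite{AHP21,CLLZ24,CLLZ25,LZZ26} restrict the step size as well. All of these proofs use the decay of the energy or of a perturbation of it. For larger steps, the experiments in \cite{FLT25} show convergence along orbits on which the energy is not monotone. This leaves two questions:
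\begin{itemize}
\item Does the GFDN \eqref{intro-GFDN} converge to the ground state for \emph{every} time step size?
\item Is damping needed for the global convergence of the inverse iteration?
\end{itemize}

We show that, for all nonnegative starting values, the answer to the first question is yes and the answer to the second is no (Theorems \ref{thm-GFDN} and \ref{thm-basic}). The difficulty is visible for large $\beta$. In this regime a step of \eqref{intro-GFDN} is close to the map $v\mapsto1/v$, followed by normalization. This map is an involution and has no tendency to converge. In particular, the scheme neither dissipates the energy nor contracts the error (Proposition \ref{prop-no-decay}).

Our proof compares an iterate $v$ with the ground states $\phi_m$ of all masses $m<1$, in a way that controls both $v/\phi_m$ and $\phi_m/v$. This leads to a family of convex cones which are invariant under the iteration and which collapse to the ray through $u$ at $m=1$. We show that every orbit enters cones with $m$ arbitrarily close to $1$. From \cite{Hen23} we take the bound $\beta u^2\le\lambda$ and the way in which it produces the rate $\lambda_1/\lambda_2$. We also use the classical ground state representation, and our compactness argument follows the pattern of LaSalle's invariance principle. To our knowledge, the cones and the inequalities behind their invariance are new.\\[0.3em]
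{\bf Outline.} Section \ref{sec-setting} collects the assumptions and some known facts. In Section \ref{sec-basic} we construct the invariant cones and prove the global convergence of the basic inverse iteration. The GFDN is treated in Section \ref{sec-GFDN}, spectral shifts in Section \ref{sec-shift} and damping in Section \ref{sec-damping}. Section \ref{sec-discrete} transfers the results to spatial discretizations.

\section{Analytical setting and preliminaries}\label{sec-setting}

We make the following assumptions.
\begin{enumerate}[label={(A\arabic*)}]
\item\label{A1} $\Omega\subset\R^d$ is a bounded convex domain and $d\in\{1,2,3\}$.
\item\label{A2} $V\in L^\infty(\Omega)$ and $V\ge0$.
\item\label{A3} $\beta>0$.
\end{enumerate}
All functions are real-valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $t_+:=\max\{t,0\}$. We set
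\begin{gather*}
X:=H^2(\Omega)\cap H^1_0(\Omega),\qquad X_+:=\{v\in X\,|\,v>0\text{ in }\Omega\},\\
\Sp:=\{v\in H^1_0(\Omega)\,|\,v\ge0,\ \|v\|=1\}.
\end{gather*}
By \ref{A1}, the Laplacian is an isomorphism from $X$ to $L^2(\Omega)$, and $X$ is compactly embedded in $H^1_0(\Omega)$ and in $C(\overline\Omega)$, cf.\ \cite{Gri85}. For $v\in H^1_0(\Omega)$ let
$$
\A_vw:=-\tfrac12\Delta w+Vw+\beta v^2w.
$$
We denote the associated coercive bilinear form on $H^1_0(\Omega)$ by $a_v(\cdot,\cdot)$, and we put
$$
\G_v:=\A_v^{-1}:L^2(\Omega)\to H^1_0(\Omega),\qquad T(v):=\G_vv.
$$
The two lowest eigenvalues of $\A_0=-\frac12\Delta+V$ are $0<\nu_1<\nu_2$. The Gross--Pitaevskii energy is
$$
E(v):=\tfrac12a_0(v,v)+\tfrac\beta4\int_\Omega v^4\dx.
$$
The following result is standard, see \cite{CCM10} and \cite[Section 2]{Hen23}.

\begin{proposition}[Ground state]\label{prop-gs}
Assume \ref{A1}--\ref{A3}. Among the $L^2$-normalized functions in $H^1_0(\Omega)$, the energy $E$ has exactly one nonnegative minimizer $u$. It satisfies $u\in X_+$ and $\A_uu=\lambda u$ with $\nu_1\le\lambda\le4E(u)$. The two lowest eigenvalues of $\A_u$ satisfy $\lambda=\lambda_1<\lambda_2$.
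\end{proposition}

We also need some elementary properties of $T$. Part (iii) of the next lemma is a strict version of a bound from \cite{Hen23}.

\begin{lemma}\label{lem-T}
Assume \ref{A1}--\ref{A3}.
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $T:H^1_0(\Omega)\to X$ is continuous and bounded on bounded sets. For $v,v'$ in a bounded subset of $X$ we have $\|T(v)-T(v')\|_{H^2(\Omega)}\le C\|v-v'\|$.
\item If $v\in\Sp$, then $T(v)\ge0$ and
\begin{align}\label{T-bounds}
a_v(v,v)^{-1}\le(T(v),v)\le\|T(v)\|\le\nu_1^{-1}.
\end{align}
If in addition $v\in X$, then $T(v)\in X_+$.
\item The ground state satisfies $\beta\|u\|_{L^\infty(\Omega)}^2<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elliptic regularity and the embedding $H^1_0(\Omega)\subset L^6(\Omega)$ give $\|\G_vf\|_{H^2(\Omega)}\le C(1+\|v\|_{H^1(\Omega)}^2)\|f\|$. Part (i) follows from this bound and the identity
\begin{align}\label{T-difference}
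T(v)-T(v')=\G_{v'}\big[\big(1-\beta(v+v')T(v)\big)(v-v')\big].
\end{align}
The sign statements in (ii) are the weak and the strong maximum principle \cite[Chapter 8]{GiT01}. The first inequality in \eqref{T-bounds} follows from $1=a_v(T(v),v)^2\le(T(v),v)\,a_v(v,v)$, and the other two are clear. For (iii), let $k=\sqrt{\lambda/\beta}$. Then
$$
-\tfrac12\Delta(k-u)+\beta u(k+u)\,(k-u)=Vu\ge0
$$
and $k-u=k$ on $\partial\Omega$. The maximum principles give $k-u>0$ on $\overline\Omega$.
\end{proof}

\section{Basic inverse iteration and global convergence}\label{sec-basic}

We begin with the infinite time step, since all finite time steps will be reduced to it.

\begin{definition}[Basic inverse iteration]
For a starting value $u^0\in\Sp$, the iterates are
\begin{align}\label{basic}
u^{n+1}:=\frac{\G_{u^n}u^n}{\|\G_{u^n}u^n\|}=\frac{T(u^n)}{\|T(u^n)\|},\qquad n\ge0.
\end{align}
\end{definition}

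\begin{theorem}[Global convergence of the basic inverse iteration]\label{thm-basic}
Assume \ref{A1}--\ref{A3}. For every $u^0\in\Sp$, the iterates \eqref{basic} converge to the ground state $u$. Moreover, there is a constant $C=C(\Omega,V,\beta,u^0)$ such that
$$
\|u^n-u\|_{H^2(\Omega)}\le C\,\big(\tfrac{\lambda_1}{\lambda_2}\big)^n\qquad\text{for all }n\ge1.
$$
\end{theorem}

The substance of the theorem is the convergence itself. The rate is the local rate of \cite{Hen23}, and the constant $C$ comes from a compactness argument and is not explicit. Some condition on $u^0$ is necessary, because every excited state is a fixed point of \eqref{basic}.

The proof has four parts. In Section \ref{sub-cones} we define the cones and state their invariance. Section \ref{sub-pointwise} contains two inequalities for real numbers, which are integrated in Section \ref{sub-invariance} to prove the invariance. In Section \ref{sub-proof} we deduce the theorem.

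\subsection{A family of invariant cones}\label{sub-cones}

For $0<m\le1$, let $\psi_m$ be the normalized ground state for the interaction constant $m\beta$, let $\Lambda_m$ be its eigenvalue, and put $\phi_m:=\sqrt m\,\psi_m$. Thus $\phi_m$ is the ground state of $E$ with mass $m$, and $\phi_1=u$. Proposition \ref{prop-gs} and Lemma \ref{lem-T}, applied with $m\beta$, give
\begin{align}\label{phi-m}
\A_{\phi_m}\phi_m=\Lambda_m\phi_m,\qquad\|\phi_m\|^2=m,\qquad\beta\phi_m^2\le\Lambda_m,\qquad\nu_1\le\Lambda_m\le4E(u).
\end{align}
The functions $\psi_m$ are uniformly bounded in $H^1_0(\Omega)$ and hence, by their equation, in $X$. If $m\to m'\in(0,1]$, every accumulation point of $\psi_m$ is a nonnegative minimizer for the constant $m'\beta$ and therefore equals $\psi_{m'}$. Consequently, $\phi_m\in C(\overline\Omega)$ and $\Lambda_m$ depend continuously on $m$.

The operator
$$
\B_mv:=\Lambda_m^{-1}\A_{\phi_m}v-v,\qquad v\in X,
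$$
is symmetric and positive semidefinite, and its kernel is spanned by $\phi_m$. For $v\in X_+$ we define
\begin{align*}
R_m(v)&:=\big(\|v\|^2+2(\B_mv,v)+\|(\B_mv)_+\|^2\big)^{1/2},\\
P_m(v)&:=\|\phi_m^2/v\|\in(0,\infty],\\
Q_m(v)&:=R_m(v)\,P_m(v).
\end{align*}
The functional $Q_m$ is invariant under multiplication of $v$ by a positive number. Hence $\{Q_m\le1\}$ is a cone, and it is not affected by the normalization step. Apart from the terms with $\B_m$, the functional equals $\|v\|\,\|\phi_m^2/v\|$, which is unchanged by the involution $v\mapsto\phi_m^2/v$. The terms with $\B_m$ will pay for the effect of the Laplacian.

Let $v\in X_+$ be normalized. The Cauchy--Schwarz inequality gives $(\B_mv,v)\le\|(\B_mv)_+\|$ and $m=(\phi_m^2/v,v)\le P_m(v)$. Therefore
\begin{align}\label{RP-lower}
R_m(v)\ge1+(\B_mv,v)\qquad\text{and}\qquad P_m(v)\ge m.
\end{align}
In particular, $Q_1(v)\le1$ forces $v=u$. The next proposition is the core of the paper.

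\begin{proposition}[Invariance]\label{prop-invariance}
Assume \ref{A1}--\ref{A3}. Let $0<m<1$ and $v\in X_+$ with $\|v\|=1$. If $Q_m(v)\le1$, then $Q_m(T(v))<1$.
\end{proposition}

\subsection{Two pointwise inequalities}\label{sub-pointwise}

In this subsection, $r,z>0$ and $\theta\in[0,1]$ are real numbers and $y:=1/z$. Later, $r$ and $z$ will be the old and the new iterate divided by $\phi_m$, and $\theta$ will be $\beta\phi_m^2/\Lambda_m$. We define
$$
\Phi(s):=s^2+s^{-2},\qquad g(Y):=\begin{cases}0,&0\le Y\le1,\\(Y-1)(1-Y^{-2}),&Y>1,\end{cases}
$$
and
\begin{align}\label{def-DU}
D:=r-z+\theta z(1-r^2),\qquad U:=2\,g(\theta z^2)\,rz\,(1-\theta rz).
\end{align}
We will often use the symmetry $\Phi(s)=\Phi(1/s)$ and the identity
\begin{align}\label{bregman}
W(s,t):=\Phi(s)-\Phi(t)-\Phi'(t)(s-t)=(s-t)^2\Big(1+\frac{2}{st^3}+\frac1{s^2t^2}\Big).
\end{align}
Let $\ell:=2(y^2-z^2)(y+z-r)$ and fix a parameter $0<\omega\le\frac67$. Our test functions are
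\begin{gather*}
H_0(z):=\begin{cases}z-y,&z<1,\\\Phi'(z),&z\ge1,\end{cases}\qquad
H_1(r,z):=\begin{cases}\min\{H_0(z),-\ell\},&z<1,\\H_0(z),&z\ge1,\end{cases}\\[0.3em]
H_2(r,z):=H_0(z)-\omega y^2(y-r)_+ .
\end{gather*}
They are locally Lipschitz continuous on $(0,\infty)^2$.

\begin{lemma}\label{lem-pointwise}
For all $r,z>0$ and $\theta\in[0,1]$ we have
\begin{align}
\Phi(z)+H_1D+D_+^2+U&\le r^2+r^{-2},\label{point-1}\\
\Phi(z)+H_2D+D_+^2+U&\le r^2+K_1r^{-2}+K_0,\label{point-2}
\end{align}
where $K_1:=\dfrac{4(1+\omega)^3}{27\omega^2}$ and $K_0:=\dfrac{6}{7\omega}$.
\end{lemma}

\begin{proof}
{\it Step 1: \eqref{point-1} for $z\ge1$.} Put $c:=1-z^{-4}$ and $Y:=\theta z^2\in[0,z^2]$. Since $H_1=\Phi'(z)=2cz$, the claim is equivalent to
\begin{align}\label{claim-J}
2J(Y)+D_+^2\le W(r,z),\qquad\text{where }J(Y):=cY(1-r^2)+g(Y)\,r\,(z-Yr).
\end{align}

{\it Case $r\ge1$.} Here $D\le r-z$. If $J(Y)\le0$, then \eqref{claim-J} follows from $W(r,z)\ge(r-z)^2$. If $J(Y)>0$, then $Y>1$ and $z>Yr>r$. Thus $D_+=0$ and
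$$
J(Y)\le(Yr-r)(z-Yr)\le\tfrac14(z-r)^2,
$$
which again gives \eqref{claim-J}.

{\it Case $r\le y$.} On $[0,z^2]$ we have $z-Yr\ge0$, $g'\ge0$ and $g\le c(z^2-1)$. Hence
$$
J'\ge c(1-r^2)-c(z^2-1)r^2=c(1-r^2z^2)\ge0.
$$
As $D$ is also nondecreasing in $\theta$, it suffices to consider $\theta=1$. Then $D=rz(y-r)\in[0,y-r]$ and $H_1D+U=2cz^3D=-\Phi'(y)D$, where $\Phi'(y)\le0$. By \eqref{bregman}, the left-hand side of \eqref{point-1} is at most
$$
\Phi(y)+\Phi'(y)(r-y)+(r-y)^2\le\Phi(r).
$$

{\it Case $y<r<1$.} Here $D=(1-\theta)(r-z)+\theta r(1-rz)\le0$. Since $J$ is nondecreasing on $[0,1]$, we may assume $Y\ge1$. Put $s:=1/r\in(1,z)$, $t:=z-Yr$ and $c_0:=1-r^2/z^2\in(0,1)$. The number $c_0-(1-Y^{-2})$ has the same sign as $t$, so $(1-Y^{-2})t\le c_0t$. Using $(Y-1)r=z-r-t\ge0$, we obtain
$$
J(Y)\le c(z-t)(s-r)+c_0(z-r-t)t=cz(s-r)+kt-c_0t^2,
$$
where $k:=c_0(z-s)-(c-c_0)(s-r)$. Since $1-r^2\le c_0$ and $z+s\le2sz^4$, we have
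$$
0\le(c-c_0)(s-r)=(z-s)(1-r^2)\frac{z+s}{sz^4}\le2c_0(z-s).
$$
Hence $|k|\le c_0(z-s)$ and $kt-c_0t^2\le k^2/(4c_0)\le\frac14(z-s)^2$. On the other hand, $\Phi(r)=\Phi(s)$ gives
$$
W(r,z)-2cz(s-r)=W(s,z)\ge(z-s)^2.
$$
This proves \eqref{claim-J}.

\medskip\noindent
{\it Step 2: \eqref{point-1} for $z<1$.} Now $U=0$. The left-hand sides of \eqref{point-1} and \eqref{point-2} are convex in $\theta$, so it suffices to consider the two values
$$
D_0:=r-z\quad(\theta=0),\qquad D_1:=rz(y-r)\quad(\theta=1).
$$
From $\ell=-\Phi'(z)-2(y^2-z^2)D_0$ and \eqref{bregman} we get
\begin{align}\label{ell-0}
\Phi(r)-\Phi(z)+\ell D_0=W(r,z)-2(y^2-z^2)D_0^2\ge D_0^2\qquad\text{if }r\le y,
\end{align}
because $2y^3/r\ge2y^2$ in this range. Next, $\Phi'(y)=2z(y^2-z^2)$ and $r(y+z-r)=1+(r-z)(y-r)$. Therefore, for all $r>0$,
\begin{align}\label{ell-1}
\Phi(r)-\Phi(z)+\ell D_1=W(r,y)+\Phi'(y)(r-z)(y-r)^2\ge(y-r)^2\ge(D_1)_+^2.
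\end{align}
The first inequality in \eqref{ell-1} is clear for $r\ge z$. For $r<z$ it follows from \eqref{bregman} and $\Phi'(y)(z-r)\le2(1-r/z)\le z^2/r^2$.

If $r\le y$, then $\ell\ge2(y^2-z^2)z\ge y-z$. Thus $H_1=-\ell$, and \eqref{ell-0} and \eqref{ell-1} prove the claim.

If $r\ge y$, then $D_0\ge0\ge D_1$ and
$$
\Phi(r)-\Phi(z)=(r-y)(r-z)\frac{(r+y)(r+z)}{r^2}\ge(r-y)(r-z).
$$
Moreover, $H_0D_0+D_0^2=(r-y)(r-z)$ and $H_0D_1=(r-y)(r-rz^2)\le(r-y)(r-z)$. This shows
\begin{align}\label{H0-ineq}
\Phi(z)+H_0D+D_+^2\le\Phi(r)\qquad\text{if }z<1\text{ and }r\ge y.
\end{align}
For $D=D_0$, inequality \eqref{point-1} follows from \eqref{H0-ineq} and $H_1\le H_0$. For $D=D_1$ it follows from \eqref{H0-ineq} if $H_1=H_0$, and from \eqref{ell-1} if $H_1=-\ell$.

\medskip\noindent
{\it Step 3: \eqref{point-2}.} Since $\omega\le\frac67$, we have
\begin{align}\label{K-bounds}
K_0\ge\max\Big\{1,\ \frac14+\frac{25}{64\omega}\Big\},\qquad
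K_1-\frac4{27\omega^2}=\frac4{27}\Big(\frac3\omega+3+\omega\Big)\ge1.
\end{align}
If $r\ge y$, then $H_2=H_0$ and the claim follows from Step 1 and \eqref{H0-ineq}. Let therefore $\delta:=y-r>0$. If $z\ge1$, then $r<1$ and $D\ge-z$. Hence $(H_2-H_1)D\le\omega y^2\delta z\le\omega\le K_0$, and Step 1 applies again. It remains to consider $z<1$ and $D\in\{D_0,D_1\}$.

For $D_0$, put $\kappa:=1+\omega-\omega yr$. Expanding the terms gives
$$
\Phi(z)+H_2D_0+(D_0)_+^2-r^2=y\delta\kappa+1+\begin{cases}z(z-r),&r\ge z,\\r(z-r),&r<z.\end{cases}
$$
In both cases this is at most $y^2\kappa_++1$. For $r<z$ we use here that $\kappa\ge1$, so that $y\delta\kappa\le y^2\kappa-yr$. Since $\max_{t\ge0}t^2(1+\omega-\omega t)=K_1$, we have $y^2\kappa_+\le K_1r^{-2}$, as required.

For $D_1$, put $p:=rz\in(0,1)$ and $t:=r\delta$. Then $D_1=p\delta$ and
$$
\Phi(z)+H_2D_1+D_1^2-r^2=y\delta(1-\omega t)+p^2\delta^2+p(1-p)+z^2.
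$$
We insert $y\delta=t+t^2/r^2$, $p^2\delta^2=t^2/(r+\delta)^2\le t/4$ and $z^2\le r^{-2}$. The right-hand side is then at most
$$
t\big(\tfrac54-\omega t\big)+\tfrac14+\frac{1+t^2(1-\omega t)}{r^2}\le\frac{25}{64\omega}+\frac14+\Big(1+\frac4{27\omega^2}\Big)r^{-2},
$$
and \eqref{K-bounds} completes the proof.
\end{proof}

The second property of the test functions is that they increase in $z$, up to an error that is controlled by the variation of $r$.

\begin{lemma}\label{lem-monotone}
The inequality
\begin{align}\label{monotone}
\big(H(r,z)-H(r',z')\big)(z-z')\ge2(z-z')^2-b\,(r-r')^2\qquad\text{for all }r,z,r',z'>0
\end{align}
holds for $H=H_1$ with $b=\frac35$, and for $H=H_2$ with $b=\frac\omega4$.
\end{lemma}

\begin{proof}
It suffices to show that, almost everywhere,
\begin{align}\label{monotone-diff}
(\partial_rH)^2\le4b\,(\partial_zH-2).
\end{align}
Indeed, \eqref{monotone-diff} implies $(\rho\,\partial_rH+\zeta\,\partial_zH)\zeta\ge2\zeta^2-b\rho^2$ for all $\rho,\zeta\in\R$. Integration along segments gives \eqref{monotone} for almost all pairs of points, and continuity gives it for all pairs.

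Since $H_0'\ge2$, inequality \eqref{monotone-diff} holds where $H=H_0$. Where $H_2\ne H_0$, we have $\partial_rH_2=\omega y^2$ and $\partial_zH_2-2\ge\omega y^4$. This proves the claim for $H_2$.

Where $H_1\ne H_0$, we have $z<1$, $H_1=-\ell$ and $y+z-r>\frac1{2(y+z)}$. With $q:=y^2-z^2=(y^2-1)(1+z^2)$ we find
\begin{align*}
(\partial_rH_1)^2&=4q^2=4(y^2-1)(q+1-z^4),\\
\partial_zH_1-2&=4(y^3+z)(y+z-r)-2+2q(y^2-1)\\
&\ge2(y^2-1)\Big(\frac{y}{y+z}+q\Big)\ge2(y^2-1)\big(\tfrac12+q\big).
\end{align*}
It remains to check that $q+1-z^4\le\frac65(\frac12+q)$. As $q=(1-z^4)/z^2$, this means
$$
(1-z^4)\Big(1-\frac1{5z^2}\Big)\le\frac35.
$$
For $z^2\le\frac12$ the second factor is at most $\frac35$. For $z^2\ge\frac12$ the product is at most $\frac34\cdot\frac45$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-invariance}}\label{sub-invariance}

We fix $m$, drop it as an index, and use the finite measure $\mathrm d\pi:=\phi^2\dx$ on $\Omega$. The test functions may be singular at $\partial\Omega$, so we first justify the integration by parts.

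\begin{lemma}\label{lem-testing}
Let $v,w\in X_+$ and put $r:=v/\phi$, $z:=w/\phi$ and $D:=(\B w)/\phi$. Let $H$ be locally Lipschitz continuous and satisfy \eqref{monotone}. If the positive part of $H(r,z)D$ is $\pi$-integrable, then
$$
\int_\Omega H(r,z)D\dpi\ge2(\B w,w)-b\,(\B v,v).
$$
\end{lemma}

\begin{proof}
Let $\mathcal E(f_1,f_2):=\frac1{2\Lambda}\int_\Omega\nabla f_1\cdot\nabla f_2\dpi$. The ground state representation states that
$$
\Lambda^{-1}a_\phi(f,f)-\|f\|^2=\mathcal E(f/\phi,f/\phi)\qquad\text{for all }f\in H^1_0(\Omega).
$$
For $f\in C_c^\infty(\Omega)$ it follows by testing the equation for $\phi$ with $f^2/\phi$, and it extends by density. In particular, $\mathcal E(r,r)=(\B v,v)$ and $\mathcal E(z,z)<\infty$. Furthermore, $2\Lambda\,\phi\,\B w=w\Delta\phi-\phi\Delta w=-\operatorname{div}(\phi^2\nabla z)$, so that
\begin{align}\label{weak-z}
\int_\Omega\zeta D\dpi=\mathcal E(z,\zeta)\qquad\text{for all }\zeta\in H^1(\Omega)\text{ with compact support.}
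\end{align}

Let $F:=H-2z$, and let $F_M$ be the truncation of $F$ to the interval $[-M,M]$. Truncation multiplies the difference of two values by a factor in $[0,1]$. Hence \eqref{monotone} gives
$$
(F_M(r,z)-F_M(r',z'))(z-z')\ge-b(r-r')^2
$$
for all positive arguments. The functions $r$ and $z$ are positive, continuous and locally in $H^1$. Therefore $f_M:=F_M(r,z)$ is locally in $H^1$, and difference quotients show that $\nabla f_M\cdot\nabla z\ge-b|\nabla r|^2$ almost everywhere.

The cut-off function $\chi_\eps:=(1-\eps/\phi)_+$ has compact support in $\Omega$. By dominated convergence,
$$
2\Lambda\,\mathcal E(\chi_\eps,\chi_\eps)=\int_{\{\phi>\eps\}}\frac{\eps^2}{\phi^2}|\nabla\phi|^2\dx\to0\qquad\text{as }\eps\to0.
$$
With $\zeta=\chi_\eps f_M$ in \eqref{weak-z} we obtain
$$
\int_\Omega\chi_\eps f_MD\dpi\ge-b\,\mathcal E(r,r)-M\,\mathcal E(z,z)^{1/2}\,\mathcal E(\chi_\eps,\chi_\eps)^{1/2}.
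$$
Since $D\in L^2(\pi)$, the limit $\eps\to0$ gives $\int_\Omega f_MD\dpi\ge-b(\B v,v)$. The function $zD$ is $\pi$-integrable with integral $(\B w,w)$, so the positive part of $F(r,z)D$ is integrable. We now let $M\to\infty$ and apply monotone convergence to the positive and the negative part of $f_MD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-invariance}]
Let $w:=\Lambda T(v)\in X_+$, so that $\A_0w+\beta v^2w=\Lambda v$. We put $r:=v/\phi$, $z:=w/\phi$ and $\theta:=\beta\phi^2/\Lambda$. By \eqref{phi-m} we have $0\le\theta\le1$. The equation for $w$ can be written in the two forms
$$
\B w=\phi\,\big(r-z+\theta z(1-r^2)\big)=\phi D\qquad\text{and}\qquad\A_0w=\Lambda\,\phi\,r\,(1-\theta rz),
$$
with $D$ from \eqref{def-DU}. The function $f(s):=s\,g(\beta s^2/\Lambda)$ is nondecreasing and locally Lipschitz continuous on $[0,\infty)$, and $f(0)=0$. Since $w$ is bounded and $V\ge0$, the second form shows that $U$ is $\pi$-integrable with
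$$
\int_\Omega U\dpi=\frac2\Lambda\,(\A_0w,f(w))\ge0.
$$
Moreover, $\int_\Omega r^2\dpi=1$, $\int_\Omega r^{-2}\dpi=P(v)^2<\infty$ and $\pi(\Omega)=m$. By Lemma \ref{lem-pointwise}, $H_1D$ and $H_2D$ are thus bounded from above by integrable functions, and Lemma \ref{lem-testing} applies to both. We integrate \eqref{point-1} and \eqref{point-2} and use
$$
\int_\Omega\big(\Phi(z)+D_+^2\big)\dpi+2(\B w,w)=R(w)^2+P(w)^2\ge2Q(w).
$$
With $e:=(\B v,v)\ge0$, this yields
\begin{align}
2Q(w)&\le1+P(v)^2+\tfrac35\,e,\label{int-1}\\
2Q(w)&\le1+K_1P(v)^2+K_0\,m+\tfrac\omega4\,e\qquad\text{for every }0<\omega\le\tfrac67.\label{int-2}
\end{align}
The assumption $Q(v)\le1$ and \eqref{RP-lower} give
$$
m\le P(v)\le\xi:=\frac1{1+e}.
$$
We distinguish three cases.

If $e=0$, then $v=\phi/\sqrt m$ and $P(v)=m<1$. So \eqref{int-1} gives $Q(w)<1$.

If $0<e\le\frac43$, we use \eqref{int-1} again. The convex function $e\mapsto(1+e)^{-2}+\frac35e$ equals $1$ at $e=0$ and $\frac{241}{245}$ at $e=\frac43$. Hence $Q(w)<1$.

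If $e>\frac43$, then $\xi<\frac37$ and we may take $\omega=2\xi$ in \eqref{int-2}. Since $\xi e=1-\xi$, we get
$$
2Q(w)-1\le\frac{(1+2\xi)^3}{27}+\frac37+\frac{1-\xi}2.
$$
The right-hand side is convex in $\xi$. It equals $\frac1{27}+\frac{13}{14}<1$ at $\xi=0$ and $(\frac{13}{21})^3+\frac57<1$ at $\xi=\frac37$.

In all cases, $Q(T(v))=Q(w)<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-basic}}\label{sub-proof}

The following barrier estimate shows that $P_m$ is finite along the iteration, and small for small $m$.

\begin{lemma}\label{lem-barrier}
Let $\mathcal C\subset\Sp\cap X$ be bounded in $X$. Then there is a constant $C$ such that
$$
\phi_m^2\le C\,m\,T(v)\quad\text{in }\Omega\qquad\text{for all }v\in\mathcal C\text{ and }0<m\le1.
$$
\end{lemma}

\begin{proof}
Choose $M$ with $V+\beta v^2\le M$ for all $v\in\mathcal C$. Then $(-\frac12\Delta+M)T(v)\ge0$. Put $M':=M+8E(u)$. For a compact set $\Omega_0\subset\Omega$, let $\eta\in X$ solve $-\frac12\Delta\eta=2M'\mathbf 1_{\Omega\setminus\Omega_0}$. Since $X\subset L^\infty(\Omega)$, we can fix $\Omega_0$ so large that $0\le\eta\le1$.

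Let $h:=1+\eta$ and $\zeta:=\psi_m^2/h\in X$. The function $(s,t)\mapsto s^2/t$ is convex for $t>0$, and $-\frac12\Delta\psi_m\le4E(u)\psi_m$. Hence, almost everywhere in $\Omega\setminus\Omega_0$,
$$
-\tfrac12\Delta\zeta\le\frac{2\psi_m}h\big(-\tfrac12\Delta\psi_m\big)-\frac{\psi_m^2}{h^2}\big(-\tfrac12\Delta h\big)\le\Big(8E(u)-\frac{2M'}h\Big)\zeta\le-M\zeta.
$$
The closure of $\mathcal C$ in $H^1_0(\Omega)$ is compact and contained in $\Sp\cap X$. By Lemma \ref{lem-T}, the functions $T(v)$ with $v\in\mathcal C$ therefore have a common positive lower bound on $\Omega_0$. As the $\psi_m$ are uniformly bounded, we have $\zeta\le C\,T(v)$ on $\Omega_0$, with $C$ independent of $m$ and $v$. Testing $(-\frac12\Delta+M)(\zeta-C\,T(v))$ with $(\zeta-C\,T(v))_+$ extends this inequality to $\Omega$. Finally, $\phi_m^2\le2m\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-basic}]
By Lemma \ref{lem-T}, we have $u^n\in\Sp\cap X$ for $n\ge1$, $u^n\in X_+$ for $n\ge2$, and $u^{n+1}\ge\nu_1T(u^n)$.

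\medskip\noindent
{\it Step 1: the orbit enters a cone.} Lemma \ref{lem-barrier} with $\mathcal C=\{u^1\}$ gives $P_m(u^2)\le Cm$. By \eqref{phi-m}, $R_m(u^2)$ is bounded uniformly in $m$. Hence $Q_{m_0}(u^2)\le1$ for some $m_0\in(0,1)$. By Proposition \ref{prop-invariance}, $Q_{m_0}(u^n)\le1$ for all $n\ge2$.

\medskip\noindent
{\it Step 2: compactness.} From \eqref{RP-lower} we get
$$
\Lambda_{m_0}^{-1}\,a_{\phi_{m_0}}(u^n,u^n)\le R_{m_0}(u^n)\le1/m_0,
$$
so the orbit is bounded in $H^1_0(\Omega)$. By Lemma \ref{lem-T}(i) and \eqref{T-bounds}, the sequence $(u^n)_{n\ge1}$ is bounded in $X$ and thus precompact in $H^1_0(\Omega)$. The map $v\mapsto T(v)/\|T(v)\|$ is continuous from $\Sp$ to $X$. Consequently, the closure $\mathcal O$ of $\{u^n\,|\,n\ge2\}$ in $X$ is compact.

Lemma \ref{lem-barrier} with $\mathcal C=\{u^n\,|\,n\ge1\}$ shows that $\phi_m^2\le Cv$ for all $v\in\mathcal O$ and all $m$. In particular, $\mathcal O\subset X_+$. By dominated convergence, $(m,v)\mapsto Q_m(v)$ is continuous on $(0,1]\times\mathcal O$.

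\medskip\noindent
{\it Step 3: convergence.} Define
$$
m^*:=\sup\{m\in(0,1)\,|\,Q_m(u^n)\le1\text{ for some }n\ge2\}\ \ge m_0.
$$
Let $u^{n_k}\to v$ in $X$ along a subsequence. If $Q_m(u^n)\le1$ for one index $n$, then this holds for all later indices, and so $Q_m(v)\le1$. By continuity in $m$, we get $Q_{m^*}(v)\le1$.

Suppose that $m^*<1$. We have $u^{n_k+1}\to v^+:=T(v)/\|T(v)\|$, and Proposition \ref{prop-invariance} gives $Q_{m^*}(v^+)<1$. By continuity, $Q_m(u^{n_k+1})<1$ for some $m\in(m^*,1)$ and some $k$. This contradicts the definition of $m^*$. Hence $m^*=1$ and $Q_1(v)\le1$, which forces $v=u$. Since $\mathcal O$ is compact, the whole sequence converges to $u$ in $X$.

\medskip\noindent
{\it Step 4: the rate.} This step is a variant of the local argument in \cite{Hen23}. Let $\Pi$ be the $L^2$-orthogonal projection onto the complement of $u$, and let $s_n:=\|\Pi u^n\|$. As $(u^n,u)\ge0$, we have $\|u^n-u\|\le s_n+s_n^2$. The nonnegative functions $\beta(u^n+u)T(u^n)$ converge uniformly to $2\beta u^2/\lambda$. By Lemma \ref{lem-T}(iii), they take values in $[0,2]$ for large $n$. For such $n$, identity \eqref{T-difference} with $v'=u$ gives
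\begin{align}\label{rate-step}
\|\Pi T(u^n)\|\le\lambda_2^{-1}\|u^n-u\|\le\lambda_2^{-1}(1+s_n)\,s_n.
\end{align}
By Lemma \ref{lem-T}(i), $\|T(u^n)\|=\lambda_1^{-1}+O(s_n)$. Thus $s_{n+1}\le\frac{\lambda_1}{\lambda_2}(1+Cs_n)s_n$ for large $n$. Since $s_n\to0$, the sequence $s_n$ is summable, so that $\prod_n(1+Cs_n)<\infty$. We conclude that $s_n\le C(\lambda_1/\lambda_2)^n$. Finally, Lemma \ref{lem-T}(i) gives $\|u^{n+1}-u\|_{H^2(\Omega)}\le Cs_n$ for $n\ge1$.
\end{proof}

\section{Global convergence of GFDN iterations}\label{sec-GFDN}

We now return to the scheme of Bao and Du.

\begin{definition}[GFDN iteration]
For a time step size $\tau>0$ and $u^0\in\Sp$, the iterates are
\begin{align}\label{GFDN}
u^{n+1}:=\frac{(1+\tau\A_{u^n})^{-1}u^n}{\|(1+\tau\A_{u^n})^{-1}u^n\|},\qquad n\ge0.
\end{align}
\end{definition}

\begin{theorem}[Unconditional convergence of the GFDN]\label{thm-GFDN}
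Assume \ref{A1}--\ref{A3}. For every $\tau>0$ and every $u^0\in\Sp$, the iterates \eqref{GFDN} converge to the ground state $u$. Moreover, there is a constant $C=C(\Omega,V,\beta,\tau,u^0)$ such that
$$
\|u^n-u\|_{H^2(\Omega)}\le C\,\Big(\frac{1+\tau\lambda_1}{1+\tau\lambda_2}\Big)^n\qquad\text{for all }n\ge1.
$$
\end{theorem}

\begin{proof}
The iteration \eqref{GFDN} coincides with \eqref{basic} for the potential $V+1/\tau$, which satisfies \ref{A2}. This change of the potential leaves $u$ unchanged and adds $1/\tau$ to $\lambda_1$ and $\lambda_2$. Hence Theorem \ref{thm-basic} applies.
\end{proof}

\begin{remark}[Odd excited states]
Assume that $\Omega$ and $V$ are symmetric under $x_1\mapsto-x_1$, and that the normalized starting value $u^0$ is odd in $x_1$ and nonnegative for $x_1>0$. Then all iterates are odd, and the functions $\sqrt2\,u^n$ are the iterates for the constant $\beta/2$ on the convex domain $\Omega\cap\{x_1>0\}$. Hence, for every $\tau$, the GFDN converges to a minimizer of $E$ among the normalized odd functions.
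\end{remark}

The next result explains why Theorem \ref{thm-GFDN} cannot be obtained from a decay of the energy or of the error. We write $\tau=\infty$ for the iteration \eqref{basic}. Note that $\sqrt2$ is the $L^2$-diameter of $\Sp$.

\begin{proposition}\label{prop-no-decay}
Assume \ref{A1} and \ref{A2}, and fix $\tau\in(0,\infty]$ and $\eps>0$. There is a starting value $u^0\in\Sp\cap X_+$ such that, for all sufficiently large $\beta$,
$$
\|u^0-u\|\le\eps,\qquad\|u^1-u\|\ge\sqrt2-\eps\qquad\text{and}\qquad E(u^1)\ge\eps^{-1}E(u^0).
$$
\end{proposition}

\begin{proof}
All limits refer to $\beta\to\infty$. The minimality of $u$ gives $\limsup\|u\|_{L^4(\Omega)}^4\le\inf_{v\in\Sp}\|v\|_{L^4(\Omega)}^4=|\Omega|^{-1}$. Since $\|u^2-|\Omega|^{-1}\|^2=\|u\|_{L^4(\Omega)}^4-|\Omega|^{-1}$, we have $u\to|\Omega|^{-1/2}$ in $L^2(\Omega)$. We fix any $u^0\in\Sp\cap X_+$ whose distance to this constant is at most $\eps/2$.

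We have $u^1=w/\|w\|$, where $w\in H^1_0(\Omega)$ minimizes
$$
\beta^{-1}\big(a_0(w,w)+\tau^{-1}\|w\|^2\big)+\|u^0w-1\|^2.
$$
As $u^0C_c^\infty(\Omega)$ is dense in $L^2(\Omega)$, it follows that $u^0w\to1$ in $L^2(\Omega)$. Let $\varrho$ be the distance to $\partial\Omega$. Hardy's inequality gives $u^0/\varrho\in L^2(\Omega)$, whereas $1/\varrho\notin L^1(\Omega)$. Hence $1/u^0\notin L^2(\Omega)$, and Fatou's lemma yields $\|w\|\to\infty$. Thus $\|u^0u^1\|\to0$, so $u^1\to0$ in measure and, being normalized, in $L^1(\Omega)$. This implies $(u^1,u)\to0$. By H\"older's inequality it also implies $\|u^1\|_{L^4(\Omega)}\to\infty$. Therefore $E(u^1)/\beta\to\infty$, while $E(u^0)/\beta$ stays bounded.
\end{proof}

\section{Global convergence of iterations with shift}\label{sec-shift}

The GFDN is an inverse iteration with the negative shift $-1/\tau$. For positive shifts, \cite[Section 5]{Hen23} explains why convergence is expected to fail when the shift approaches $\lambda$. We now determine which shifts are safe for all domains and all interaction strengths.

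\begin{definition}[Shifted inverse iteration]
For $\sigma<\lambda$, the iterates are $u^{n+1}:=\Psi_\sigma(u^n)$, where
$$
\Psi_\sigma(v):=\frac{(\A_v-\sigma)^{-1}v}{\|(\A_v-\sigma)^{-1}v\|}.
$$
\end{definition}

Since $\A_u-\sigma$ is coercive, $\Psi_\sigma$ is defined at least in an $H^1$-neighborhood of its fixed point $u$.

\begin{theorem}[Admissible shifts]\label{thm-shift}
Assume \ref{A1}--\ref{A3}.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\sigma\le\operatorname{ess\,inf}V$, then for every $u^0\in\Sp$ the iterates are well-defined, and there is a constant $C$ with $\|u^n-u\|_{H^2(\Omega)}\le C\big(\frac{\lambda_1-\sigma}{\lambda_2-\sigma}\big)^n$ for all $n\ge1$.
\item If $\nu_2\le\sigma<\lambda$, then $\Psi_\sigma'(u)$ has an eigenvalue below $-1$. Hence the ground state is linearly unstable.
\end{enumerate}
\end{theorem}

The threshold in (i) cannot be raised by any amount that is independent of $\Omega$ and $\beta$. Indeed, let $V=0$ and $\sigma>0$. Then $\nu_2\le\sigma$ on a sufficiently large cube, and $\lambda\ge\beta/|\Omega|>\sigma$ for sufficiently large $\beta$, so that (ii) applies.

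\begin{proof}[Proof of Theorem \ref{thm-shift}]
Part (i) is Theorem \ref{thm-basic} for the potential $V-\sigma$. For (ii), the shifted version of \eqref{T-difference} gives, as in \cite{Hen23},
$$
\Psi_\sigma'(u)h=\Pi(\A_u-\sigma)^{-1}\big((\lambda-\sigma-2\beta u^2)h\big).
$$
On $\{h\in H^1_0(\Omega)\,|\,(h,u)=0\}$, this operator is compact and self-adjoint for the inner product $a_u(\cdot,\cdot)-\sigma(\cdot,\cdot)$. For $\|h\|=1$, its Rayleigh quotient is
$$
\frac{\lambda-\sigma-2\beta\|uh\|^2}{a_u(h,h)-\sigma}=-1+\frac{2\big(a_0(h,h)-\sigma\big)+\lambda-a_u(h,h)}{a_u(h,h)-\sigma}.
$$
The span of the first two eigenfunctions of $\A_0$ contains a normalized $h$ with $(h,u)=0$. It satisfies $a_0(h,h)\le\nu_2\le\sigma$ and $a_u(h,h)\ge\lambda_2>\lambda$. Its Rayleigh quotient is therefore below $-1$.
\end{proof}

\section{Global convergence of iterations with damping}\label{sec-damping}

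The cones $\{Q_m\le1\}$ turn out to be convex. They are therefore also invariant under the Sobolev gradient method of \cite{HeP20}, and the smallness condition on its step sizes can be removed.

\begin{definition}[Damped inverse iteration]
Let $\gamma(v):=(T(v),v)^{-1}$. For $u^0\in\Sp$ and damping parameters $\tau_n\in(0,1]$, the iterates are
\begin{align}\label{damped}
\tilde u^{n+1}:=(1-\tau_n)u^n+\tau_n\gamma(u^n)T(u^n),\qquad u^{n+1}:=\frac{\tilde u^{n+1}}{\|\tilde u^{n+1}\|}.
\end{align}
\end{definition}

\begin{theorem}[Global convergence for arbitrary damping]\label{thm-damped}
Assume \ref{A1}--\ref{A3}. Let $u^0\in\Sp\cap X$, and let $(\tau_n)$ be any sequence with $0<\tau_{\min}\le\tau_n\le1$. Then the iterates \eqref{damped} converge to $u$, and there is a constant $C$ such that
$$
\|u^n-u\|_{H^2(\Omega)}\le C\prod_{k=0}^{n-1}\Big(1-\tau_k+\tau_k\frac{\lambda_1}{\lambda_2}\Big)\qquad\text{for all }n\ge1.
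$$
\end{theorem}

The assumption $u^0\in X$ appears because a damped step does not regularize. It can be dropped if $\tau_0=1$.

\begin{proof}
We start with the convexity. The functional $R_m$ is subadditive, since it is the Euclidean norm of three nonnegative subadditive functionals. Let $v,w\in X_+$ have finite $P_m$. For $0\le t\le1$ we have $\frac1{v+w}\le\frac{t^2}v+\frac{(1-t)^2}w$, and hence $P_m(v+w)\le t^2P_m(v)+(1-t)^2P_m(w)$. Minimizing over $t$ gives
\begin{align}\label{convex}
Q_m(v+w)\le\frac{R_m(v)+R_m(w)}{P_m(v)^{-1}+P_m(w)^{-1}}=\frac{P_m(w)\,Q_m(v)+P_m(v)\,Q_m(w)}{P_m(v)+P_m(w)}.
\end{align}
The right-hand side is an average of $Q_m(v)$ and $Q_m(w)$ with positive weights. Together with Proposition \ref{prop-invariance}, this shows for $0<m<1$, $0<\tau\le1$ and normalized $v\in X_+$ that
\begin{align}\label{damped-invariance}
Q_m(v)\le1\quad\Longrightarrow\quad Q_m\big((1-\tau)v+\tau\gamma(v)T(v)\big)<1.
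\end{align}
We now follow the four steps in the proof of Theorem \ref{thm-basic}. Note that $\|\tilde u^{n+1}\|\ge(\tilde u^{n+1},u^n)=1$, and that $\nu_1\le\gamma(v)\le a_v(v,v)$ on $\Sp$ by \eqref{T-bounds}.

\medskip\noindent
{\it Step 1.} The iterate $u^1\in X$ dominates a positive multiple of $T(u^0)$. Lemma \ref{lem-barrier} and \eqref{damped-invariance} thus give an $m_0\in(0,1)$ with $Q_{m_0}(u^n)\le1$ for all $n\ge1$.

\medskip\noindent
{\it Step 2.} As before, the orbit is bounded in $H^1_0(\Omega)$. Hence the functions $w^n:=\gamma(u^n)T(u^n)$ are bounded in $X$. Since $\|\tilde u^{n+1}\|\ge1$, the orbit lies in the convex hull of $\{0,u^0,w^0,w^1,\dots\}$. It is therefore bounded in $X$ and precompact in $H^1_0(\Omega)$. Consequently, $(w^n)$ is precompact in $X$, and by Mazur's theorem so is the convex hull. Thus $\mathcal O$ is compact. Moreover, $u^{n+1}\ge c\,T(u^n)$ with $c>0$ independent of $n$, so $Q$ is again continuous on $(0,1]\times\mathcal O$.

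\medskip\noindent
{\it Step 3.} We choose the subsequence such that also $\tau_{n_k}\to\tau\in[\tau_{\min},1]$. Then $v^+$ is the normalization of $(1-\tau)v+\tau\gamma(v)T(v)$. With \eqref{damped-invariance} in place of Proposition \ref{prop-invariance}, the same argument gives $u^n\to u$ in $X$.

\medskip\noindent
{\it Step 4.} Let $\rho_n:=1-\tau_n+\tau_n\lambda_1/\lambda_2$. From \eqref{rate-step} and $\gamma(u^n)=\lambda_1+O(s_n)$ we get $s_{n+1}\le\rho_n(1+Cs_n)s_n$ for large $n$. As $\sup_n\rho_n<1$, this gives $s_n\le C\prod_{k<n}\rho_k$. By Lemma \ref{lem-T}(i),
$$
\|u^{n+1}-u\|_{H^2(\Omega)}\le(1-\tau_n)\|u^n-u\|_{H^2(\Omega)}+Cs_n.
$$
We divide by $\prod_{k\le n}\rho_k$ and use $\rho_n\ge\lambda_1/\lambda_2$ and $(1-\tau_n)/\rho_n\le1-\tau_{\min}\lambda_1/\lambda_2$. It follows that $\|u^n-u\|_{H^2(\Omega)}/\prod_{k<n}\rho_k$ is bounded.
\end{proof}

\section{Spatial discretizations}\label{sec-discrete}

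Since \eqref{monotone} is an inequality for finite differences, the proofs also apply after a monotone discretization in space. Let $\mathbf M\in\R^{N\times N}$ be a diagonal mass matrix with positive diagonal entries, and let $V\in\R^N$ be nonnegative. For the stiffness matrix $\mathbf S$ of $-\frac12\Delta$ we assume the following.
\begin{enumerate}[label={(A\arabic*)},start=4]
\item\label{A4} $\mathbf S$ is symmetric, positive definite and irreducible. Its off-diagonal entries are nonpositive and its row sums are nonnegative.
\end{enumerate}
This holds for second order finite differences and for mass-lumped linear finite elements under the usual angle condition \cite{CLLZ25,HLP24}. We replace all function spaces by $\R^N$, set $(v,w):=v^\top\mathbf Mw$, and define
$$
\A_v:=\mathbf M^{-1}\mathbf S+\operatorname{diag}(V+\beta v^2).
$$
Products, quotients and inequalities are understood componentwise. For finite differences, \eqref{GFDN} is then the backward Euler finite difference scheme (BEFD) of \cite{BaD04}. Under \ref{A4}, Proposition \ref{prop-gs} holds for the discrete energy, see \cite[Section 3]{CLLZ25} and \cite{HLP24}.

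\begin{theorem}[Fully discrete iterations]\label{thm-discrete}
Assume \ref{A3} and \ref{A4}. Then Theorems \ref{thm-basic}, \ref{thm-GFDN}, \ref{thm-shift}{\rm(i)} and \ref{thm-damped} hold for the discrete problem, with the discrete ground state, the discrete eigenvalues and any norm on $\R^N$. In particular, the BEFD scheme converges to the discrete ground state on every mesh, for every time step size and from every nonnegative normalized starting vector.
\end{theorem}

\begin{proof}
We go through the places where properties of the Laplacian were used. For every nonnegative diagonal matrix $\mathbf D$, the inverse of $\mathbf S+\mathbf D$ has positive entries. This gives Lemma \ref{lem-T}(ii), and part (i) is clear. For part (iii), let $k=\sqrt{\lambda/\beta}$ and note that
$$
\big(\mathbf M^{-1}\mathbf S+\beta\operatorname{diag}(u(k+u))\big)(k\mathbf 1-u)=k\,\mathbf M^{-1}\mathbf S\mathbf 1+Vu.
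$$
The right-hand side is nonnegative and nonzero, so $u<k$. Lemma \ref{lem-barrier} follows from the compactness of $\Sp$ and the positivity of $T(v)$.

The discrete ground state representation reads
$$
(\B(\phi z),\phi\zeta)=\frac1\Lambda\sum_{i<j}|\mathbf S_{ij}|\,\phi_i\phi_j\,(z_i-z_j)(\zeta_i-\zeta_j).
$$
With $\zeta_i=H(r_i,z_i)$, Lemma \ref{lem-testing} follows by applying \eqref{monotone} to each term. Finally, for $w\ge0$ and a nonnegative, nondecreasing function $f$ we have
$$
f(w)^\top\mathbf Sw=\sum_{i<j}|\mathbf S_{ij}|\,(w_i-w_j)\big(f(w_i)-f(w_j)\big)+\sum_i(\mathbf S\mathbf 1)_i\,w_if(w_i)\ge0.
$$
This gives the inequality $(\A_0w,f(w))\ge0$ in the proof of Proposition \ref{prop-invariance}. The remaining arguments are unchanged.
\end{proof}

\end{document}
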